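\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\K}{\mathbb K}
\newcommand{\A}{\mathcal A}
\newcommand{\Ap}{\mathcal A^\pi}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\UU}{\mathbf U}
\newcommand{\Um}{\mathbf U^-}
\newcommand{\UZ}{{}_\Z\mathbf U^-}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\te}{\tilde e}
\newcommand{\tf}{\tilde f}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\bbinom}[2]{\begin{bmatrix}#1\\ #2\end{bmatrix}}

\begin{document}

\title[Canonical bases without the grand loop]
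{Canonical bases for quantum supergroups without the grand loop}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Clark, Hill and Wang that half a quantum
supergroup of anisotropic type and its integrable highest weight modules have
crystal bases and canonical bases. The grand loop is replaced by an induction
inside the negative half, based on the commutation of left and right Kashiwara
operators and on one calculation in rank one. The theorem for ordinary quantum
groups is not assumed; it follows from the same argument.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Canonical bases of quantum groups go back to Lusztig \cite{Lu1,Lu2} and
Kashiwara \cite{Ka1}. In finite type they have elementary constructions by PBW
bases \cite{Lu1,Ti,SZ}. In Kac-Moody generality the standard constructions use
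either perverse sheaves or Kashiwara's grand loop. The latter is a simultaneous
induction on fourteen statements about the negative half $\Um$, the integrable
modules $V(\la)$ and their tensor products, and it relies on bilinear forms.

Clark, Hill and Wang \cite{CHW2} extended the theory to the quantum covering
groups of \cite{HW,CHW1}. These depend on a parameter $\pi$ with $\pi^2=1$, and
become quantum supergroups of anisotropic type at $\pi=-1$. Their proof carries
the grand loop over to this setting. It also needs the stability of the crystal
lattice under the anti-involution $\varrho$ fixing the generators $F_i$. The usual
positivity argument for this fails at $\pi=-1$, and Clark, Fan, Li and Wang
\cite{CFLW} deduced it from the case $\pi=1$ by means of their twistor. The twistor
and the related equivalences of Kang, Kashiwara and Oh \cite{KKO} move results
between $\pi=1$ and $\pi=-1$, but a proof along those lines still rests on the
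existence theorem at $\pi=1$.

The purpose of this paper is to prove the main theorem of \cite{CHW2}
(Theorem~\ref{th:main} below) directly, together with its theorems on crystal
bases and the $\varrho$-stability. We use no bilinear form, no tensor product of
modules, no complete reducibility theorem, and no result on crystal or canonical
bases at $\pi=1$. The only inputs are the triangular decomposition and the
elementary identities listed in Section~\ref{sec:prelim}.

The idea is to generate a lattice from $1$ by the left Kashiwara operators $\tf_i$
and the right ones $\tf_i^*=\varrho\tf_i\varrho$ together. This lattice is
$\varrho$-stable by definition, and the issue is to control $\te_i$ on it. Now
$\te_i$ and $\tf_i$ commute exactly with $\tf_j^*$ when $j\ne i$, and when $j=i$
their interaction is a problem in rank one. So one writes an element as
$\tf_j^*b$, moves $\te_i$ past $\tf_j^*$, and applies induction to $b$. The right
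operators also serve to compare the bar-invariant lifts attached to different
$i$. The modules $V(\la)$ are treated at the end, as quotients of $\Um$.

Several ingredients are known. The rules relating left and right operators on
$B(\infty)$ are due to Kashiwara \cite[Theorem~2.2.1]{Ka2}, who derived them from
the existence theorem. Kashiwara and Saito \cite[Proposition~3.2.3]{KS} showed that
they characterize $B(\infty)$, and Grojnowski \cite{Gr} used them to identify a
crystal of simple Hecke algebra modules. Tingley and Webster
\cite[Proposition~1.4, Corollary~1.5]{TW} put them in the symmetric form that is
closest to ours. Proposition~\ref{prop:rank1} is a version of the rank one tensor
product rule (\cite[Theorem~1]{Ka1}, \cite[Chapter~17]{Lu2}, \cite[\S4.4]{CHW2}),
and the decomposition behind it is in the spirit of \cite[Chapter~38]{Lu2}. The
lifts $G_i(b)$, and the idea of comparing them inside $\Um F_j$, come from
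\cite[\S7]{Ka1}. Passing from $\Um$ to $V(\la)$ at the end is the order followed in
\cite{Lu2}. What we have not found in the literature is the use of the left-right
rules to \emph{prove} existence. This is the step that removes the grand loop.

The paper is arranged as follows. Section~\ref{sec:prelim} fixes notation.
Section~\ref{sec:strings} introduces left and right strings and contains the rank
one calculation. In Section~\ref{sec:crystal} we state the theorems on crystal
bases and prove the one for $\Um$. In Section~\ref{sec:CB} we construct the
canonical basis of $\Um$ and deduce the results for $V(\la)$.

\section{Quantum covering and super groups}\label{sec:prelim}

\subsection{Cartan data and coefficients}

Let $(a_{ij})_{i,j\in I}$ be a generalized Cartan matrix, with $I$ finite. Let
$d_i$ be positive integers with $d_ia_{ij}=d_ja_{ji}$, and let $p:I\to\{0,1\}$ be a
parity function. As in \cite{CHW2} we assume that
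\begin{equation}\label{eq:datum}
p(i)a_{ij}\in2\Z,\qquad d_i\equiv p(i)\pmod 2\qquad(i,j\in I).
\end{equation}
Fix a weight lattice $P$ with linearly independent simple roots $\alpha_i$ and
linearly independent coroots $\alpha_i^\vee$, where
$\ang{\alpha_i^\vee,\alpha_j}=a_{ij}$, and with fundamental weights $\omega_i$. Let
$P^+$ be the set of dominant weights and $Q^+=\sum_i\N\alpha_i$.

For a ring $S$ put $S^\pi=S[\pi]/(\pi^2-1)$. Let $\A\subset\Q(q)$ be the ring of
functions regular at $q=0$, and set
\[
\K=\Q(q)^\pi,\qquad R=\Z^\pi[q,q^{-1}].
\]
Then $\Ap\cong\A\times\A$ and $\K=\Ap[q^{-1}]$. The element $q$ lies in the Jacobson
radical of $\Ap$, so Nakayama's lemma applies. The bar involution of $\K$ fixes
$\pi$ and sends $q$ to $\pi q^{-1}$. Put $q_i=q^{d_i}$, $\pi_i=\pi^{p(i)}$ and
\[
[n]_i=\frac{(\pi_iq_i)^n-q_i^{-n}}{\pi_iq_i-q_i^{-1}},\qquad
\bbinom ns_i=\prod_{k=1}^s\frac{[n-s+k]_i}{[k]_i}\qquad(n\in\Z,\ s\in\N).
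\]
These are bar-invariant elements of $R$, and $[n]_i\in q_i^{1-n}(1+q\Ap)$ for $n\geq1$.
We recall the standard identities (cf.\ \cite[\S1.4]{CHW1})
\begin{gather}
\prod_{t=0}^{n-1}\big(1+(\pi_iq_i^2)^tX\big)
 =\sum_{s=0}^n\pi_i^{\binom s2}q_i^{s(n-1)}\bbinom ns_iX^s\qquad(n\geq0),
 \label{eq:gauss}\\
\bbinom{n+1}s_i=q_i^{-s}\bbinom ns_i+(\pi_iq_i)^{n+1-s}\bbinom n{s-1}_i,\qquad
\bbinom{-1}s_i=(-1)^s\pi_i^{\binom{s+1}2}.\label{eq:pascal}
\end{gather}

Let $F$ be a free module over one of our coefficient rings. A \emph{$\pi$-basis} of
$F$ is a set lying between $B^0$ and $B^0\cup\pi B^0$ for some basis $B^0$ of $F$. In
linear combinations indexed by a $\pi$-basis, we always use one element from each
pair $\{b,\pi b\}$.

\subsection{The quantum covering group}

Let $\UU$ be the quantum covering group over $\K$, with generators
$E_i,F_i,K_\mu,J_\mu$. We need the following consequences of its definition and
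triangular decomposition \cite{CHW1}. The subalgebra $\Um$ is presented by the
generators $F_i$ and the Serre relations
\begin{equation}\label{eq:serre}
\sum_{s=0}^{n}(-1)^s\pi_i^{sp(j)+\binom s2}\bbinom ns_iF_i^{n-s}F_jF_i^s=0
\qquad(i\neq j,\ n=1-a_{ij}).
\end{equation}
The Verma module $M(\la)$ is free of rank one over $\Um$, on a vector $v_\la^+$ of
weight $\la$ which is killed by all $E_i$. For a vector $y$ of weight $\mu$,
\begin{equation}\label{eq:EF}
E_iF_jy=\pi^{p(i)p(j)}F_jE_iy+\delta_{ij}[\ang{\alpha_i^\vee,\mu}]_i\,y.
\end{equation}
Write $X^{(n)}=X^n/([1]_i\cdots[n]_i)$ for an operator $X$ attached to $i$. Induction
on $s$ and $t$ in \eqref{eq:EF} gives the usual formula (cf.\ \cite[Lemma~2.8]{CW})
\begin{equation}\label{eq:EFdiv}
E_i^{(s)}F_i^{(t)}y=\sum_{k=0}^{\min(s,t)}\pi_i^{st-\binom{k+1}2}
\bbinom{\ang{\alpha_i^\vee,\mu}+s-t}{k}_iF_i^{(t-k)}E_i^{(s-k)}y.
\end{equation}

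We grade $\Um$ by $Q^+$, giving $F_i$ \emph{degree} $\alpha_i$ and parity $p(i)$. The
degree of $x$ is written $|x|$. The bar involution extends to a ring involution of
$\Um$ fixing the $F_i$. By \eqref{eq:datum}, reversing all words multiplies the left
side of \eqref{eq:serre} by a unit. Hence there is a $\K$-linear anti-involution
$\varrho$ of $\Um$ fixing the $F_i$, and it commutes with the bar involution. The
$R$-subalgebra $\UZ$ generated by all $F_i^{(n)}$ is stable under both maps.

\subsection{Modules and specializations}

For $\la\in P^+$ put
\[
I_\la=\sum_{j\in I}\Um F_j^{\ang{\alpha_j^\vee,\la}+1},\qquad
V(\la)=M(\la)/I_\la v_\la^+ .
\]
This is a $\UU$-module by \eqref{eq:EF} and \eqref{eq:EFdiv}. Let
$\wp_\la:\Um\to V(\la)$ be the map $x\mapsto xv_\la^+$, and put
$V_\Z(\la)=\wp_\la(\UZ)$. The grading and the bar involution descend to $V(\la)$.

A subscript $\diamond\in\{+,-\}$ denotes specialization at $\pi=\pm1$, and
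$\diamond=\emptyset$ means no specialization. We have $\Um=\Um_+\oplus\Um_-$, and
likewise for $V(\la)$. The specialized lattices, integral forms and bases are the
images of the unspecialized ones. All operators below commute with specialization,
and bases specialize to bases. It therefore suffices to prove the theorems for
$\diamond=\emptyset$. We shall see in Remark~\ref{rmk:simple} that the $V(\la)_\pm$
are simple, so they are the modules denoted in this way in \cite{CHW2}.

\section{Left and right strings}\label{sec:strings}

\subsection{Twisted derivations}

For homogeneous $x$ put
\[
w_i(x)=-\ang{\alpha_i^\vee,|x|},\qquad \chi_i(x)=\pi_i^{p(x)}q_i^{w_i(x)},\qquad
\chi_{ij}=\chi_i(F_j),\qquad z_i=\chi_{ii}=\pi_iq_i^{-2}.
\]
Then $\chi_i$ is multiplicative and $\chi_{ij}=\chi_{ji}$. By \eqref{eq:datum} we have
$\pi_i^{w_i(x)}=1$, so $\chi_i(x)^2=z_i^{-w_i(x)}$. Note that $1-z_i^k$ is a unit of
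$\K$ for $k\neq0$, and lies in $1+q\Ap$ for $k<0$.

On the free algebra generated by the $F_j$, define linear maps $e_i,e_i^*$ by
$e_i(F_j)=e_i^*(F_j)=\delta_{ij}$ and
\begin{equation}\label{eq:leibniz}
e_i(xy)=e_i(x)y+\chi_i(x)\,xe_i(y),\qquad
e_i^*(xy)=\chi_i(y)\,e_i^*(x)y+xe_i^*(y).
\end{equation}
Thus $e_i^*=\varrho e_i\varrho$, and $e_i$ is the map $E_i'$ of \cite{CHW2}. For
$\ell\in\N\cup\{\infty\}$ put
\[
\partial_{i,\ell}(x)=e_i(x)-z_i^{-\ell-1}\chi_i(x)\,e_i^*(x),
\]
with the convention $z_i^{-\infty}=0$. By \eqref{eq:leibniz},
\begin{equation}\label{eq:partialF}
\partial_{i,\ell}(F_jx)=\chi_{ij}F_j\,\partial_{i,\ell}(x)
 +\delta_{ij}\big(1-z_i^{-\ell-w_i(x)}\big)x.
\end{equation}

\begin{lem}\label{lem:deriv}
The maps $e_i,e_i^*$ descend to $\Um$, and $e_ie_j^*=e_j^*e_i$ for all $i,j$. If
$\la\in P^+$ and $\ell=\ang{\alpha_i^\vee,\la}$, then in $M(\la)$
\begin{equation}\label{eq:Eaction}
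(1-\pi_iq_i^2)\,q_i^{\ell+w_i(x)+1}\,E_i\,xv_\la^+=\partial_{i,\ell}(x)\,v_\la^+.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:EF}, the left side of \eqref{eq:Eaction} satisfies the recursion
\eqref{eq:partialF}, and it vanishes for $x=1$. So \eqref{eq:Eaction} holds for $x$ in
the free algebra. Taking $\la=0$ and $\la=\omega_i$ shows that $\partial_{i,0}$ and
$\partial_{i,1}$ descend to $\Um$. Hence so do $e_i^*$ and $e_i$. Finally,
\eqref{eq:leibniz} and $\chi_{ij}=\chi_{ji}$ give
$[e_i,e_j^*](F_kx)=\chi_{ik}F_k[e_i,e_j^*](x)$, so this commutator is zero.
\end{proof}

For the rest of this section we fix $i$ and drop it from
$F_i,e_i,e_i^*,w_i,\chi_i,z_i,\partial_{i,\ell}$ and $[n]_i$.

\subsection{Kashiwara operators}

\begin{lem}\label{lem:strings}
Let $\ell\in\N\cup\{\infty\}$. Let $M$ be a $Q^+$-graded $\K$-module with operators
$\partial$ and $f$, of degrees $-\alpha_i$ and $\alpha_i$, such that
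\[
\partial fy=zf\partial y+(1-z^{-\ell-w(y)})y
\]
for homogeneous $y$. If $\ell<\infty$, assume that $f$ is locally nilpotent.
\begin{enumerate}
\item Let $u\in\ker\partial$ be homogeneous and nonzero, and put $n=\ell+w(u)$. Then
$n\geq0$, $f^{(a)}u=0$ for $a>n$, and
\begin{equation}\label{eq:string}
\partial f^{(a)}u=(\pi_iq_i)^{1-a}(1-z^{a-1-n})f^{(a-1)}u\qquad(a\geq1).
\end{equation}
\item Each homogeneous $y$ is uniquely a sum $\sum_af^{(a)}u_a$ with
$u_a\in\ker\partial$ of degree $|y|-a\alpha_i$, taken over those $a\geq0$ for which
$a\leq\ell+w(u_a)$.
\end{enumerate}
\end{lem}

\begin{proof}
Formula \eqref{eq:string} follows by induction on $a$, using
$1+z+\dots+z^{a-1}=(\pi_iq_i)^{1-a}[a]$. Its coefficient is a unit unless $a=n+1$. If
$n<0$, applying $\partial^a$ to $f^{(a)}u=0$ for large $a$ gives $u=0$. So $n\geq0$.
If $n$ is finite, then $f^{(n+1)}u$ lies in $\ker\partial$ and has $\ell+w=-n-2<0$, so
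it vanishes. This proves (1).

Uniqueness in (2) follows by applying $\partial^a$, for the largest $a$ that occurs
in a relation. For existence, the submodule $M'=\sum_af^{(a)}\ker\partial$ is stable
under $\partial$ and $f$. Suppose that $y\notin M'$ is homogeneous of minimal
height. Then $\partial y\in M'$, and (1) applied to $M/M'$ gives $\ell+w(y)\geq0$.
Hence $\partial y$ is a sum of terms $f^{(a)}u$, with $u\in\ker\partial$, for which
$\ell+w(u)-2a=\ell+w(y)+2>0$. In particular $a+1\leq\ell+w(u)$, so by
\eqref{eq:string} each term lies in $\partial M'$. Thus $y\in M'+\ker\partial=M'$, a
contradiction.
\end{proof}

In the situation of the lemma, the \emph{Kashiwara operators} are defined by
\[
\te y=\sum_{a\geq1}f^{(a-1)}u_a,\qquad \tf y=\sum_{a\geq0}f^{(a+1)}u_a.
\]
They commute with any linear map that commutes with $\partial$ and $f$, provided that
for $\ell<\infty$ the map preserves degrees.

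By \eqref{eq:partialF}, the lemma applies to $\Um$ with $\ell=\infty$, $\partial=e$
and $f$ the left multiplication by $F$. This gives operators $\te_i,\tf_i$ on $\Um$
with $\te_i\tf_i=1$. We put $\te_i^*=\varrho\te_i\varrho$ and
$\tf_i^*=\varrho\tf_i\varrho$.

\begin{lem}\label{lem:commute}
If $j\neq i$, then $\te_i$ and $\tf_i$ commute with $\te_j^*$ and $\tf_j^*$.
\end{lem}

\begin{proof}
By \eqref{eq:leibniz} and Lemma~\ref{lem:deriv}, both $e_j^*$ and right
multiplication by $F_j$ commute with $e_i$ and with left multiplication by $F_i$.
They therefore commute with $\te_i$ and $\tf_i$. This in turn implies that $\te_i$ and
$\tf_i$ commute with $\te_j^*$ and $\tf_j^*$.
\end{proof}

\subsection{The two-sided decomposition}

Put $H=H_i=\ker e\cap\ker e^*$. Define a linear operator $D$ on $\Um$ by
$Dx=Fx-\chi(x)xF$ for homogeneous $x$. For homogeneous $u\in H$ and $r,c\geq0$ set
\[
x_{r,c}(u)=(D^{(r)}u)\,F^{(c)}.
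\]
We put $x_{r,c}(u)=0$ if $r$ or $c$ is negative.

\begin{prop}\label{prop:decomp}
Let $u\in H$ be homogeneous and nonzero, and put $m=w(u)$. Then $m\geq0$, and
$x_{r,c}=x_{r,c}(u)$ is nonzero exactly when $0\leq r\leq m$ and $c\geq0$. For such
$r,c$ we have $\tf_i^*x_{r,c}=x_{r,c+1}$, $\te_i^*x_{r,c}=x_{r,c-1}$, and
\begin{align}
Fx_{r,c}&=[r+1]\,x_{r+1,c}+\chi(u)z^r[c+1]\,x_{r,c+1},\label{eq:Fx}\\
\partial_\ell x_{r,c}&=(\pi_iq_i)^{1-r}(1-z^{r-1-m})\,x_{r-1,c}
 +\chi(u)z^r(\pi_iq_i)^{1-c}(1-z^{c-1-\ell})\,x_{r,c-1}.\label{eq:dx}
\end{align}
Moreover $\Um=\bigoplus_{r,c\geq0}x_{r,c}(H)$.
\end{prop}

\begin{proof}
Let $N=\ker e^*$. This is a subalgebra containing $F_j$ for $j\neq i$, and it is stable
under $e$. Applying $\varrho$ to Lemma~\ref{lem:strings} gives
$\Um=\bigoplus_cNF^{(c)}$, with right multiplication by $F^{(c)}$ injective on $N$.
From \eqref{eq:leibniz} we get $DN\subseteq N$ and
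\begin{equation}\label{eq:eD}
eDx=zDex+(1-z^{-w(x)})x,\qquad D(xy)=D(x)y+\chi(x)\,xD(y).
\end{equation}

We claim that $D$ is locally nilpotent on $N$. Let $j\neq i$ and $n=1-a_{ij}$, and let
$\mathsf l,\mathsf r$ be left and right multiplication by $F$. Then
\[
D^nF_j=\prod_{t=0}^{n-1}(\mathsf l-\chi_{ij}z^t\mathsf r)F_j
 =\prod_{t=0}^{n-1}\big(\mathsf l-\pi_i^{p(j)}q_i^{1-n}(\pi_iq_i^2)^t\mathsf r\big)F_j.
\]
By \eqref{eq:gauss} this is the left side of \eqref{eq:serre}, so it is zero. Let
$N'\subseteq N$ be the subalgebra generated by all $D^kF_j$ with $j\neq i$. By
\eqref{eq:eD}, $D$ preserves $N'$ and is locally nilpotent on it. Since
$Fx=Dx+\chi(x)xF$, the space $\sum_cN'F^c$ is a left ideal containing $1$. Hence
$N'=N$, which proves the claim.

Lemma~\ref{lem:strings} now applies to $N$, with $\ell=0$, $\partial=e$ and $f=D$. This
gives the first assertions and the direct sum. Formula \eqref{eq:Fx} is the definition
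of $D$. Formula \eqref{eq:dx} follows from \eqref{eq:leibniz} and \eqref{eq:string},
which give
\begin{align*}
e\,x_{r,c}&=(\pi_iq_i)^{1-r}(1-z^{r-1-m})\,x_{r-1,c}
 +\chi(u)z^r(\pi_iq_i)^{1-c}\,x_{r,c-1},\\
e^*x_{r,c}&=(\pi_iq_i)^{1-c}\,x_{r,c-1}.\qedhere
\end{align*}
\end{proof}

Put $M_\infty=\Um$, and for finite $\ell$ put $M_\ell=\Um/\Um F^{\ell+1}$. The space
$\Um F^{\ell+1}$ is spanned by the $x_{r,c}(u)$ with $c>\ell$. So $\partial_\ell$ acts
on $M_\ell$ by \eqref{eq:dx}. For finite $\ell$, the operator $F$ is locally nilpotent on
$M_\ell$ by \eqref{eq:Fx}. Thus Lemma~\ref{lem:strings} gives Kashiwara operators
$\te,\tf$ on $M_\ell$.

If $\la\in P^+$ and $\ell=\ang{\alpha_i^\vee,\la}$, then $V(\la)$ is a quotient of
$M_\ell$. By \eqref{eq:Eaction}, $\partial_\ell$ acts on $V(\la)$ with the same kernel
as $E_i$. Hence the resulting operators $\te_i,\tf_i$ on $V(\la)$ are the usual
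Kashiwara operators, and the map $M_\ell\to V(\la)$ commutes with them.

\subsection{The rank one calculation}

For homogeneous $u\in H$, let $\Lambda_\ell(u)$ be the $\Ap$-span of the images of all
$x_{r,c}(u)$ in $M_\ell$.

\begin{prop}\label{prop:rank1}
Let $\ell\in\N\cup\{\infty\}$ and $m=w(u)$. The operators $\te,\tf$ of $M_\ell$ preserve
$\Lambda_\ell(u)$. For $0\leq r\leq m$ and $0\leq c\leq\ell$ we have, modulo
$q\Lambda_\ell(u)$,
\[
\tf x_{r,c}\equiv\begin{cases}x_{r+1,c}&\text{if }r+c<m,\\
 \pi_i^{p(u)+r}x_{r,c+1}&\text{if }r+c\geq m,\end{cases}
\qquad
\te x_{r,c}\equiv\begin{cases}x_{r-1,c}&\text{if }r+c\leq m,\\
 \pi_i^{p(u)+r}x_{r,c-1}&\text{if }r+c>m.\end{cases}
\]
\end{prop}

\begin{proof}
Using the idempotents $(1\pm\pi)/2\in\Ap$, we may assume that $u\neq0$ and work over
$\Q(q)$ with $\pi=\pm1$. Let $\cR$ be the set of pairs $(r,c)$ with $0\leq r\leq m$ and
$0\leq c\leq\ell$. The $x_{r,c}$ with $(r,c)\in\cR$ form an $\A$-basis of
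$\Lambda=\Lambda_\ell(u)$. Below, $\gamma$ stands for a unit of $\A$ which may change
at each occurrence.

Fix $0\leq k\leq\min(m,\ell)$, and put $h=m-k$ and $n=\ell+m-2k$. By \eqref{eq:dx}, a
vector $y_k=\sum_{r=0}^kt_rx_{r,k-r}$ is killed by $\partial_\ell$ exactly when its
coefficients satisfy a recursion of the form $t_{r+1}=\gamma q_i^{h+1}t_r$. Take the
solution with $t_0=1$. For $0\leq a\leq n$ write
\[
F^{(a)}y_k=\sum_rT(a,r)\,x_{r,k+a-r},
\]
where $T(a,r)=0$ if $(r,k+a-r)\notin\cR$.

Let $a<n$. We compare coefficients in the two identities
\[
[a+1]F^{(a+1)}y_k=F\cdot F^{(a)}y_k,\qquad
\partial_\ell F^{(a+1)}y_k=\gamma q_i^{-a}F^{(a)}y_k,
\]
the second of which is \eqref{eq:string}. By \eqref{eq:Fx} and \eqref{eq:dx} we obtain
\begin{align}
T(a+1,r)&=\gamma q_i^{a+1-r}\,T(a,r-1)+\gamma\pi_i^{p(u)+r}q_i^{h-r}\,T(a,r),
 \label{eq:recF}\\
T(a,r)&=\gamma q_i^{a-r}\,T(a+1,r+1)+\gamma q_i^{h-r}\,T(a+1,r).\label{eq:recE}
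\end{align}
Here \eqref{eq:recF} holds when $(r,k+a+1-r)\in\cR$, and its two units are congruent
to $1$ modulo $q$. Equation \eqref{eq:recE} holds when $(r,k+a-r)\in\cR$.

Put $\rho_a=\min(a,h)$. We claim that
\begin{equation}\label{eq:claim}
F^{(a)}y_k\equiv\pi_i^{(p(u)+h)(a-\rho_a)}\,x_{\rho_a,\,k+a-\rho_a}\pmod{q\Lambda}
\qquad(0\leq a\leq n).
\end{equation}
This holds for $a=0$. Assume it for some $a<n$, and consider $T(a+1,r)$ with
$(r,k+a+1-r)\in\cR$. The value $r=\rho_{a+1}$ is among these.

If $r\leq\rho_{a+1}$, both exponents of $q_i$ in \eqref{eq:recF} are nonnegative, and
they are positive if $r<\rho_{a+1}$. So $T(a+1,r)\in q\A$ for $r<\rho_{a+1}$. Modulo
$q\A$, the coefficient $T(a+1,\rho_{a+1})$ equals $T(a,a)$ if $a<h$, and
$\pi_i^{p(u)+h}T(a,h)$ if $a\geq h$. This agrees with \eqref{eq:claim}.

If $r>\rho_{a+1}$ and $a<h$, then \eqref{eq:recE} at $r-1$ gives
\[
T(a+1,r)=\gamma q_i^{r-1-a}\,T(a,r-1)+\gamma q_i^{h-a}\,T(a+1,r-1).
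\]
Both exponents are positive, so $T(a+1,r)\in q\A$ by ascending induction on $r$.

If $r>\rho_{a+1}$ and $a\geq h$, then $k+a-r\geq m-r\geq0$. So \eqref{eq:recE} holds at
$r$, and it gives
\[
T(a+1,r)=\gamma q_i^{r-h}\,T(a,r)+\gamma q_i^{a-h}\,T(a+1,r+1).
\]
Here $r>h$ and $T(a+1,m+1)=0$, so $T(a+1,r)\in q\A$ by descending induction on $r$.
This proves \eqref{eq:claim}.

As $k$ and $a$ vary, the pair $(\rho_a,k+a-\rho_a)$ runs through $\cR$ exactly once:
the pair $(r,c)$ occurs for $k=\min(c,m-r)$. Hence the $F^{(a)}y_k$ form an $\A$-basis
of $\Lambda$. On this basis $\tf$ and $\te$ raise and lower $a$ by one, giving zero at
the ends of the range $0\leq a\leq n$. The proposition now follows from
\eqref{eq:claim}.
\end{proof}

\section{Crystal bases}\label{sec:crystal}

\subsection{Main results on crystal bases}

\begin{dfn}
A \emph{crystal basis} of $V=\Um$ or $V=V(\la)$ is a pair $(\cL,B)$ with the following
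properties.
\begin{enumerate}
\item $\cL$ is a graded free $\Ap$-submodule which spans $V$ over $\K$ and is stable
under all $\te_i$ and $\tf_i$.
\item $B$ is a $\pi$-basis of $\cL/q\cL$ consisting of homogeneous elements.
\item $\te_i$ and $\tf_i$ map $B$ to $B\cup\{0\}$, and $\tf_iB\subseteq B$ if $V=\Um$.
\item For $b,b'\in B$, we have $\tf_ib'=b$ if and only if $\te_ib=b'$.
\end{enumerate}
For the specializations, $\Ap$ and $\K$ are replaced by $\A$ and $\Q(q)$.
\end{dfn}

Let $\cL(\infty)$ be the $\Ap$-span of the vectors $\tf_{i_1}\cdots\tf_{i_t}1$. Let
$B(\infty)\subset\cL(\infty)/q\cL(\infty)$ consist of their classes and the multiples
of these by $\pi$. Define $\cL(\la)$ and $B(\la)$ in the same way from $v_\la^+$,
discarding the zero class.

\begin{thm}\label{th:inf}
For $\diamond\in\{\emptyset,+,-\}$, the pair $(\cL(\infty)_\diamond,B(\infty)_\diamond)$
is a crystal basis of $\Um_\diamond$. Both of its members are stable under $\varrho$.
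\end{thm}

\begin{thm}\label{th:la}
For $\la\in P^+$ and $\diamond\in\{\emptyset,+,-\}$, the pair
$(\cL(\la)_\diamond,B(\la)_\diamond)$ is a crystal basis of $V(\la)_\diamond$. Moreover:
\begin{enumerate}
\item $\wp_\la(\cL(\infty)_\diamond)=\cL(\la)_\diamond$;
\item the map $\hat\wp_\la$ induced modulo $q$ commutes with the $\tf_i$, and is a
bijection from $\{b\in B(\infty)_\diamond\mid\hat\wp_\la b\neq0\}$ onto $B(\la)_\diamond$;
\item if $b\in B(\infty)_\diamond$ and $\hat\wp_\la b\neq0$, then
$\te_i\hat\wp_\la b=\hat\wp_\la\te_ib$.
\end{enumerate}
\end{thm}

Theorem~\ref{th:inf} is proved in \S\ref{subsec:induction}, and Theorem~\ref{th:la} in
\S\ref{subsec:modules}.

\begin{rmk}
Our sets $B(\infty)$ and $B(\la)$ are the maximal $\pi$-bases in the terminology of
\cite{CHW2}; this is also the convention of \cite{CFLW}. If the multiples by $\pi$ are
not adjoined, one still gets $\pi$-bases, and all our statements pass to them except
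for stability under $\te_i$. That property then holds only up to $\pi$. Indeed, for odd
$i,j$ with $a_{ij}=0$ one has $\te_i\tf_j\tf_i1=\pi F_j$.
\end{rmk}

\subsection{The two-sided induction}\label{subsec:induction}

Consider the vectors obtained from $1$ by applying words in \emph{all} the operators
$\tf_i$ and $\tf_i^*$. Let $L$ be their $\Ap$-span, and write $\cl:L\to L/qL$ for the
projection. Let $B$ consist of the classes of these vectors and their multiples by
$\pi$.

Each $L_\nu$ is finitely generated, and $B$ spans $L/qL$. Since $F_i\Um=\tf_i\Um$,
induction on height shows that $L$ spans $\Um$ over $\K$. Both $L$ and $B$ are stable
under $\tf_i$, $\tf_i^*$ and $\varrho$. So each statement about them has a
\emph{mirror image}, obtained by applying $\varrho$.

Let $u\in L\cap H_i$ be homogeneous and let $r\leq w_i(u)$. By
Propositions~\ref{prop:decomp} and~\ref{prop:rank1}, the vector
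$(\tf_i^*)^c\tf_i^ru\in L$ is congruent to $x_{r,c}(u)$ modulo $q\Lambda_\infty(u)$.
Nakayama's lemma, applied in each degree, gives
\begin{equation}\label{eq:block}
\Lambda_\infty(u)\subseteq L,\qquad \cl x_{r,c}(u)=(\tf_i^*)^c\tf_i^r\cl u.
\end{equation}
If $\cl u\in B$, we call the class $\cl x_{r,c}(u)$ \emph{$i$-standard}. Such classes
belong to $B$, and the set of them is stable under $\pi$, $\tf_i$ and $\tf_i^*$.

\begin{prop}\label{prop:C}
The following statements hold for every $\nu\in Q^+$.
\begin{enumerate}
\item[(C.1)] If $\nu\neq0$, each $b\in B_\nu$ lies in $\tf_iB$ for some $i$.
\item[(C.2)] For all $i$ we have $\te_iL_\nu\subseteq L$. If $b\in B_\nu$ and
$\te_ib\neq0$, then $\te_ib\in B$ and $\tf_i\te_ib=b$.
\item[(C.3)] $L_\nu/qL_\nu$ is free over $\Q^\pi$, and $B_\nu$ is a $\pi$-basis of it.
\item[(C.4)] For all $i$, the module $L_\nu$ is the degree $\nu$ part of
$\bigoplus_{r,c}x_{r,c}(L\cap H_i)$, and each $b\in B_\nu$ is $i$-standard.
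\end{enumerate}
\end{prop}

\begin{proof}
The case $\nu=0$ is clear. Let $\nu\neq0$, and assume the four statements, hence also
their mirror images, in all degrees of smaller height.

\smallskip
\emph{Proof of} (C.1). We prove the mirror image. By the definition of $B$, it suffices
to show that each $b=\tf_ib'\in B_\nu$ with $b'\in B$ lies in some $\tf_j^*B$. If $b'$
has degree $0$, this holds because $\tf_i1=\tf_i^*1$. Otherwise $b'=\tf_j^*b''$ with
$b''\in B$. If $j\neq i$, then $b=\tf_j^*\tf_ib''$ by Lemma~\ref{lem:commute}. If $j=i$,
then $b''$ is $i$-standard, so $b'=\cl x_{r,c}(u)$ with $c\geq1$ and $\cl u\in B$. By
Proposition~\ref{prop:rank1}, the operator $\tf_i$ does not decrease $c$. Hence
$b\in\tf_i^*B$.

By Nakayama's lemma, we also obtain $L_\nu=\sum_j\tf_j^*L_{\nu-\alpha_j}$.

\smallskip
\emph{Proof of} (C.2). For $j\neq i$ we have
$\te_i\tf_j^*L_{\nu-\alpha_j}=\tf_j^*\te_iL_{\nu-\alpha_j}\subseteq L$. For $j=i$, the
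space $\tf_i^*L_{\nu-\alpha_i}$ lies in a sum of modules $\Lambda_\infty(u)$ with
$u\in L\cap H_i$, by (C.4). These are $\te_i$-stable and contained in $L$. Thus
$\te_iL_\nu\subseteq L$.

Now let $b\in B_\nu$ satisfy $\te_ib\neq0$, and write $b=\tf_j^*b'$ with $b'\in B$. If
$j\neq i$, then $\te_ib=\tf_j^*\te_ib'$, so $\te_ib'\neq0$. By induction $\te_ib\in B$,
and $\tf_i\te_ib=\tf_j^*\tf_i\te_ib'=b$. If $j=i$, then $b$ is $i$-standard, and both
assertions can be read off from Proposition~\ref{prop:rank1}.

\smallskip
\emph{Proof of} (C.3). Consider a relation $\sum_bc_bb=0$ with $c_b\in\Q^\pi$, using one
element from each pair $\{b,\pi b\}$ in $B_\nu$. Apply $\te_i$. By (C.2), the nonzero
elements $\te_ib$ lie in distinct pairs of $B_{\nu-\alpha_i}$. So $c_b=0$ whenever
$\te_ib\neq0$. By (C.1), each $b$ has the form $\tf_ib'$ for some $i$, and then
$\te_ib=b'\neq0$. Hence all $c_b$ vanish.

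\smallskip
\emph{Proof of} (C.4). Let $\Lambda\subseteq L_\nu$ be the degree $\nu$ part of
$\bigoplus_{(r,c)\neq(0,0)}x_{r,c}(L\cap H_i)$. We first show that for $y\in\Lambda$,
\begin{equation}\label{eq:detect}
\te_iy\in qL\ \text{ and }\ \te_i^*y\in qL\quad\Longrightarrow\quad y\in q\Lambda.
\end{equation}
Write $y=\sum x_{r,c}(u_{r,c})$ with $u_{r,c}\in L\cap H_i$ and $r\leq w_i(u_{r,c})$. Then
$\te_i^*y=\sum_{c\geq1}x_{r,c-1}(u_{r,c})$. By (C.4) in degree $\nu-\alpha_i$, we get
$u_{r,c}\in qL$ for $c\geq1$. Proposition~\ref{prop:rank1} now gives
$\te_iy\equiv\sum_{r\geq1}x_{r-1,0}(u_{r,0})$ modulo $qL$. So $u_{r,0}\in qL$ as well,
which proves \eqref{eq:detect}.

Let $x\in L_\nu$. By Proposition~\ref{prop:decomp}, $x=u+y$ with $u\in H_i$ and
$y\in\K\Lambda$. By (C.2) and its mirror image, $\te_iy=\te_ix$ and $\te_i^*y=\te_i^*x$
lie in $L$. Take the least $t\geq0$ with $q^ty\in\Lambda$. If $t>0$, then
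\eqref{eq:detect} applied to $q^ty$ contradicts minimality. Hence $y\in\Lambda$ and
$u\in L$, which is the first assertion.

Suppose further that $b=\cl x\in B$. If $\te_ib=\te_i^*b=0$, then $y\in q\Lambda$ by
\eqref{eq:detect}, so $b=\cl u$ is $i$-standard. Otherwise $b$ lies in $\tf_iB$ or in
$\tf_i^*B$, by (C.2) or its mirror image, and it is $i$-standard by induction.
\end{proof}

We shall use the following elementary fact. Let $g_1,\dots,g_t\in L$ have linearly
independent classes over $\Q^\pi$, and let $c_k\in\K$. Then
\begin{equation}\label{eq:indep}
\sum_kc_kg_k\in qL\quad\Longrightarrow\quad c_1,\dots,c_t\in q\Ap.
\end{equation}
Otherwise we could multiply by a nonnegative power of $q$ so that all $c_k$ lie in $\Ap$,
but not all in $q\Ap$, and then reduce modulo $q$. In particular the $g_k$ are linearly
independent over $\K$. Together with Nakayama's lemma, this shows that any lift of a
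basis of $L_\nu/qL_\nu$ is a basis of $L_\nu$ over $\Ap$ and of $\Um_\nu$ over $\K$.

\begin{proof}[Proof of Theorem~\ref{th:inf}]
By (C.1), each element of $B$ is the class of some $\tf_{i_1}\cdots\tf_{i_t}1$, up to
$\pi$. So $L=\cL(\infty)$ by Nakayama's lemma, and $B=B(\infty)$. We have just seen that
$L$ is free. The other axioms follow from (C.2), (C.3) and $\te_i\tf_i=1$. Stability
under $\varrho$ holds by the definition of $L$ and $B$.
\end{proof}

For $b\in B$, put $\ve_i(b)=\max\{n\mid\te_i^nb\neq0\}$ and $\ve_i^*(b)=\ve_i(\varrho b)$.
If $b=\cl x_{r,c}(u)$ is written in $i$-standard form, then $\ve_i^*(b)=c$.

\section{Canonical bases}\label{sec:CB}

\subsection{The integral form of $\Um$}

Put $U_{i,n}=\UZ\cap F_i^n\Um$. The operator $P_i=1-\tf_i\te_i$ is the projection onto
$\ker e_i$ along $F_i\Um$. It preserves $L$. It fixes $b\in B$ if $\ve_i(b)=0$, and kills
$b$ otherwise. We put $P_i^*=\varrho P_i\varrho$.

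By \eqref{eq:leibniz} and \eqref{eq:string}, $e_i$ preserves $\UZ$. Suppose that
$x=\sum_aF_i^{(a)}u_a\in\UZ$ with $u_a\in\ker e_i$. For the largest $a$ that occurs,
$e_i^ax=(\pi_iq_i)^{-\binom a2}u_a$. By descending induction, all $u_a$ lie in $\UZ$.
Therefore $P_i(\UZ)\subseteq\UZ$ and
\begin{equation}\label{eq:filtration}
U_{i,n}=F_i^{(n)}P_i(\UZ)\oplus U_{i,n+1}.
\end{equation}

The next lemma takes the place of \cite[Lemma~6.1.14]{Ka1} and of its $\pi$-analogue in
\cite[\S7.2]{CHW2}.

\begin{lem}\label{lem:integral}
Let $x\in\UZ$ be homogeneous, and let $n\in\N$ satisfy $n>w_i(x)$. Then
$F_i^{(n)}x\in\Um F_i+U_{i,n+1}$.
\end{lem}

\begin{proof}
Identify $\Um$ with $M(0)$. By \eqref{eq:EF} and \eqref{eq:EFdiv}, the operators
$E_i^{(s)}$ preserve $\UZ$ and $\Um F_i$. Put $d=w_i(x)-n<0$. Then \eqref{eq:EFdiv} gives
\[
E_i^{(s)}F_i^{(n+s)}x\in\pi_i^{s(n+s)-\binom{s+1}2}\bbinom ds_iF_i^{(n)}x+U_{i,n+1}.
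\]
For large $s$ the left side lies in $\Um F_i$, because $F_i$ is locally nilpotent on
$\Um/\Um F_i$. So the ideal
\[
\{c\in R\mid cF_i^{(n)}x\in\Um F_i+U_{i,n+1}\}
\]
contains $\bbinom ds_i$ for all large $s$. By \eqref{eq:pascal}, the same is true with
$d$ replaced by $d+1,d+2,\dots,-1$. Since $\bbinom{-1}s_i$ is a unit, the ideal is $R$.
\end{proof}

\subsection{The canonical basis of $\Um$}

By a \emph{lift} of $b\in B$ we mean a homogeneous bar-invariant element of $\UZ\cap L$
with class $b$. The only bar-invariant element of $R\cap q\Ap=q\Z^\pi[q]$ is zero. So
\eqref{eq:indep} has the following consequence.

\begin{enumerate}
\item[(U)] Let $S\subseteq\UZ$ be spanned over $R$ by lifts of elements from distinct
pairs $\{b,\pi b\}$. Then each element of $B$ has at most one lift in $S$.
\end{enumerate}

\begin{prop}\label{prop:G}
Each $b\in B$ has a unique lift $G(b)$. For every $\nu\in Q^+$:
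\begin{enumerate}
\item[(G.1)] the $G(b)$ with $b\in B_\nu$ span $(\UZ)_\nu$ over $R$;
\item[(G.2)] for all $i$ and $n\geq1$, the $G(b)$ with $b\in B_\nu$ and $\ve_i(b)\geq n$
span $(U_{i,n})_\nu$ over $R$.
\end{enumerate}
Moreover, $G(\pi b)=\pi G(b)$ and $G(\varrho b)=\varrho G(b)$.
\end{prop}

\begin{proof}
The last two formulas follow from uniqueness. The case $\nu=0$ is clear. Let $\nu\neq0$,
and assume the proposition in all degrees of smaller height.

\smallskip
\emph{Step 1: lifts in $F_i\Um$.} Fix $i$. For $b\in B_\nu$ with $n=\ve_i(b)\geq1$, put
$b_0=\te_i^nb$. We construct lifts $G_i(b)$, with $G_i(\pi b)=\pi G_i(b)$, such that
\begin{equation}\label{eq:Gi}
G_i(b)\in F_i^{(n)}G(b_0)+U_{i,n+1},
\end{equation}
and such that the $G_i(b)$ with $\ve_i(b)\geq n$ span $(U_{i,n})_\nu$. We use descending
induction on $n$; for large $n$ there is nothing to do.

The vector $y_b=F_i^{(n)}P_iG(b_0)=\tf_i^nP_iG(b_0)$ lies in $\UZ\cap L$ and has class
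$b$. Since $F_i^{(n)}G(b_0)-y_b\in U_{i,n+1}$, we can write
\[
F_i^{(n)}G(b_0)=y_b+\sum_{\ve_i(b')>n}c_{b'}G_i(b'),\qquad c_{b'}\in R.
\]
The elements $q^{-k}+\pi^kq^k$ are bar-invariant, so we can choose bar-invariant
$c'_{b'}\in R$ with $c_{b'}-c'_{b'}\in q\Z^\pi[q]$. Then
\[
G_i(b)=F_i^{(n)}G(b_0)-\sum c'_{b'}G_i(b')=y_b+\sum(c_{b'}-c'_{b'})G_i(b')
\]
is a lift of $b$ satisfying \eqref{eq:Gi}. By (G.1) and (G.2) in degree $\nu-n\alpha_i$,
that degree of $P_i(\UZ)$ is spanned by the $P_iG(b_0)$ with $\ve_i(b_0)=0$. The
spanning assertion therefore follows from \eqref{eq:filtration}.

\smallskip
\emph{Step 2: if $\ve_i(b)\geq1$ and $\ve_j^*(b)\geq1$, then $G_i(b)\in\Um F_j$.} Put
$W=\Um F_j=\ker P_j^*$. We again use descending induction on $n=\ve_i(b)$. First we show
that
\begin{equation}\label{eq:inW}
F_i^{(n)}G(b_0)\in W+U_{i,n+1}.
\end{equation}
If $\ve_j^*(b_0)\geq1$, then $G(b_0)\in W$ by the mirror image of (G.2), and
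\eqref{eq:inW} follows. Suppose that $\ve_j^*(b_0)=0$. As $\te_j^*\tf_i^nb_0\neq0$,
Lemma~\ref{lem:commute} forces $j=i$. So $b_0$ is killed by $\te_i$ and $\te_i^*$, and
its $i$-standard form is $\cl u$ with $u\in L\cap H_i$. If $n\leq w_i(u)$, then
$b=\cl x_{n,0}(u)$ by \eqref{eq:block}, which contradicts $\ve_i^*(b)\geq1$. Hence
$n>w_i(u)=w_i(G(b_0))$, and Lemma~\ref{lem:integral} gives \eqref{eq:inW}.

By \eqref{eq:Gi} and \eqref{eq:inW}, there are $c_{b'}\in R$ with
\[
G_i(b)-\sum_{b'}c_{b'}G_i(b')\in W,
\]
where $\ve_i(b')>n$. By induction, the terms with $\ve_j^*(b')\geq1$ already lie in $W$,
so we may omit them. Now apply $P_j^*$. The vector $P_j^*G_i(b)$ lies in $qL$, while each
remaining $P_j^*G_i(b')$ has class $b'$. By \eqref{eq:indep}, $c_{b'}\in q\Z^\pi[q]$, and
the remaining $G_i(b')$ are linearly independent modulo $W$. Since $W$ is bar-stable,
this independence shows that the $c_{b'}$ are bar-invariant. So they vanish, and
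$G_i(b)\in W$.

\smallskip
\emph{Step 3: the lifts agree.} Let $b\in B_\nu$. By the mirror image of (C.1), we can fix
$j$ with $\ve_j^*(b)\geq1$. For any $i$ with $\ve_i(b)\geq1$, Step~2 shows that
$\varrho G_i(b)$ is a lift of $\varrho b$ in $U_{j,1}$. By Step~1 and (U), it equals
$G_j(\varrho b)$. Thus $G_i(b)$ does not depend on $i$. At least one such $i$ exists by
(C.1), and we call the common value $G(b)$.

Now (G.2) follows from Step~1. Since $(\UZ)_\nu=\sum_i(U_{i,1})_\nu$, we get (G.1).
Uniqueness follows from (G.1) and (U).
\end{proof}

By the discussion after \eqref{eq:indep}, the $G(b)$ form a $\pi$-basis of $\Um$ over
$\K$, of $L$ over $\Ap$, and of $\UZ$ over $R$.

\subsection{Integrable modules}\label{subsec:modules}

Fix $\la\in P^+$, and put
\[
L_\la=\wp_\la(L),\qquad
B_\la=\{b\in B\mid\ve_j^*(b)\leq\ang{\alpha_j^\vee,\la}\text{ for all }j\}.
\]
By the mirror image of (G.2), the kernel $I_\la$ of $\wp_\la$ is spanned over $\K$ by the
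$G(b)$ with $b\notin B_\la$. This has the following consequence.

\begin{enumerate}
\item[(V)] The vectors $G(b)v_\la^+$ with $b\in B_\la$ form a $\pi$-basis of $V(\la)$ over
$\K$, of $L_\la$ over $\Ap$, and of $V_\Z(\la)$ over $R$. For $b\notin B_\la$ we have
$G(b)v_\la^+=0$.
\end{enumerate}

In particular, the induced map $\hat\wp_\la:L/qL\to L_\la/qL_\la$ kills
$B\setminus B_\la$, and maps $B_\la$ bijectively onto a $\pi$-basis.

\begin{proof}[Proof of Theorem~\ref{th:la}]
Fix $i$ and put $\ell=\ang{\alpha_i^\vee,\la}$. By (C.4), $L$ is spanned by the vectors
$x=x_{r,c}(u)$ with $u\in L\cap H_i$ homogeneous and $r\leq w_i(u)$. Recall that $\wp_\la$
factors through $M_\ell$, and that $M_\ell\to V(\la)$ commutes with the Kashiwara
operators. This map sends $\Lambda_\ell(u)$ into $L_\la$. The formulas of
Proposition~\ref{prop:rank1} are the same for $\ell$ and for $\infty$. So for $c\leq\ell$
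we have
\[
\tf_i\wp_\la(x)\equiv\wp_\la(\tf_ix),\qquad
\te_i\wp_\la(x)\equiv\wp_\la(\te_ix)\pmod{qL_\la}.
\]
If $c>\ell$, then $\wp_\la(x)=0$. The first congruence remains true in this case, because
$\tf_i$ does not decrease $c$.

It follows that $L_\la$ is stable under $\te_i$ and $\tf_i$, and that $\hat\wp_\la$
commutes with $\tf_i$. Hence $\tf_{i_1}\cdots\tf_{i_t}v_\la^+$ is congruent to
$\wp_\la(\tf_{i_1}\cdots\tf_{i_t}1)$ modulo $qL_\la$. By Nakayama's lemma,
$\cL(\la)=L_\la$, and then $B(\la)=\hat\wp_\la(B_\la)$. This proves (1) and (2). An element
$b\in B_\la$ is $i$-standard with $c=\ve_i^*(b)\leq\ell$, so the second congruence gives
(3).

Finally, (2) and (3) show that $\te_i$ and $\tf_i$ map $B(\la)$ to $B(\la)\cup\{0\}$. For
$b,b'\in B_\la$, they also show that
\[
\tf_i\hat\wp_\la b'=\hat\wp_\la b\iff\tf_ib'=b\iff b'=\te_ib
\iff\hat\wp_\la b'=\te_i\hat\wp_\la b.
\]
Thus $(\cL(\la),B(\la))$ is a crystal basis.
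\end{proof}

\begin{rmk}\label{rmk:simple}
The modules $V(\la)_\pm$ are simple. Indeed, a nonzero proper submodule would contain a
nonzero vector of nonzero degree which is killed by all $E_i$. After rescaling, this vector
has a nonzero class in $\cL(\la)_\pm/q\cL(\la)_\pm$, and the class is killed by all $\te_i$.
This is impossible by the argument used for (C.3).
\end{rmk}

\subsection{The main theorem}

Put $\cL_\Z(\infty)_\diamond=\UZ_\diamond\cap\cL(\infty)_\diamond$ and
$\cL_\Z(\la)_\diamond=V_\Z(\la)_\diamond\cap\cL(\la)_\diamond$. We can now prove the
theorem of \cite[\S7.3]{CHW2}.

\begin{thm}\label{th:main}
Let $\diamond\in\{\emptyset,+,-\}$ and $\la\in P^+$. The natural maps
\begin{align*}
\cL_\Z(\infty)_\diamond\cap\overline{\cL_\Z(\infty)_\diamond}
 &\longrightarrow\cL_\Z(\infty)_\diamond/q\cL_\Z(\infty)_\diamond,\\
\cL_\Z(\la)_\diamond\cap\overline{\cL_\Z(\la)_\diamond}
 &\longrightarrow\cL_\Z(\la)_\diamond/q\cL_\Z(\la)_\diamond
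\end{align*}
are isomorphisms. Their inverses $G$ and $G_\la$ have the following properties.
\begin{enumerate}
\item $\{G(b)\mid b\in B(\infty)_\diamond\}$ is a bar-invariant $\pi$-basis of
$\UZ_\diamond$.
\item $G(b)v_\la^+=G_\la(\hat\wp_\la b)$ for all $b\in B(\infty)_\diamond$, and
$\{G_\la(b)\mid b\in B(\la)_\diamond\}$ is a bar-invariant $\pi$-basis of
$V_\Z(\la)_\diamond$.
\item $G(b)\in F_i^n\Um_\diamond$ for $b\in\tf_i^nB(\infty)_\diamond$, and
$G(\varrho b)=\varrho G(b)$ for all $b\in B(\infty)_\diamond$.
\end{enumerate}
\end{thm}

\begin{proof}
The lifts of Proposition~\ref{prop:G} form a bar-invariant $\pi$-basis of $\UZ$ over $R$
and of $\cL(\infty)$ over $\Ap$. Since $R\cap\Ap=\Z^\pi[q]$, they form a $\pi$-basis of
$\cL_\Z(\infty)$ over $\Z^\pi[q]$. Since $\Z^\pi[q]\cap\Z^\pi[q^{-1}]=\Z^\pi$, they form a
$\pi$-basis of $\cL_\Z(\infty)\cap\overline{\cL_\Z(\infty)}$ over $\Z^\pi$. So the first
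map is an isomorphism, and its inverse sends $b$ to its lift.

By (V) and Theorem~\ref{th:la}, the same argument applies to the vectors $G(b)v_\la^+$ with
$b\in B_\la$. This gives the second isomorphism and (2). Statements (1) and (3) are
contained in Proposition~\ref{prop:G}.

For $\diamond=\pm$, the specialized vectors are $\pi$-bases of the specialized lattices and
integral forms, so the same proof applies with $\Z$ in place of $\Z^\pi$.
\end{proof}

\begin{rmk}
If one sets $\pi=1$ from the outset, the conditions \eqref{eq:datum} are never needed. The
argument then proves the existence theorems of \cite{Ka1} for every symmetrizable Cartan
matrix.
\end{rmk}

\end{document}
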